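\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathbf K}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Morse Index and Lyapunov Stability of Brake Orbits in Analytic Lagrangian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lyapunov stability of degenerate brake orbits of real analytic, time-periodic, reversible Lagrangian systems in any dimension. We prove that a stable brake orbit with positive antiperiodic index form is a strict local maximum of the reduced action. This applies to every brake orbit of Morse index zero. For arbitrary Morse index, we construct asymptotic solutions when a shear form on the periodic Jacobi fields is definite. As an application, we determine the critical groups of these orbits when they are stable.
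\end{abstract}

\noindent{\bf AMS Subject Classification:} 37J25, 70H14, 37B30, 32B20

\medskip
\noindent{\bf Key Words.} Morse index, brake orbit, Lyapunov stability, asymptotic solution, Lagrange--Dirichlet theorem

\section{Introduction}

We consider the problem of deciding the Lyapunov stability of a brake orbit from its variational properties. Let
\[
\mathcal F(x)=\int_0^T L(t,x,\dot x)\,dt,\qquad x(t)\in\R^n,
\]
where $L$ is real analytic, $\partial_v^2L>0$, and
\[
L(t+T,x,v)=L(t,x,v)=L(-t,x,-v).
\]
A \emph{brake orbit} is an even $T$-periodic solution $x$ of the Euler--Lagrange equation. It is \emph{stable} if the corresponding fixed point of the period map is Lyapunov stable. A solution $y\ne x$ is \emph{asymptotic} to $x$ if $(y-x,\dot y-\dot x)\to0$ as $t\to-\infty$. The existence of such a solution rules out stability.

Let $I$ be the second variation of $\mathcal F$ at $x$. We write $m^-(\Lambda)$ and $m^0(\Lambda)$ for its index and nullity under a boundary condition $\Lambda$. The periodic and Dirichlet conditions on $[0,T]$ are $\Lambda_P$ and $\Lambda_D$, and $m^-(\Lambda_P)$ is the Morse index of $x$.

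The linear theory is well developed. Offin \cite{Off} showed that nondegenerate brake orbits of Morse index zero are hyperbolic; see also \cite{BT}. Ure\~na \cite{Ur2} showed that in the degenerate case the multipliers are still real and positive. Hu, Wu and Yang \cite{HWY} bounded the geometric multiplicity of the non-real multipliers by the Morse index, and Asselle, Hu, Portaluri and Wu \cite{AHPW} obtained linear instability criteria for nondegenerate brake orbits of autonomous systems. These results do not decide stability when the multipliers which they locate are equal to $1$. Variational methods give no way to exclude this case, and it is the one we treat.

Suppose that $m^0(\Lambda_D)=0$. For small $q,q'$, let $S(q,q')$ be the action of the unique solution near $x$ which goes from $x(0)+q$ to $x(0)+q'$ in time $T$. The \emph{reduced action} is
\[
A(q)=S(q,q)-S(0,0).
\]
We say that $x$ lies in the \emph{central zone} if
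\[
I(\xi,\xi)>0\quad\text{for all }\xi\ne0\text{ with }\xi(T)=-\xi(0).
\]
This implies $m^0(\Lambda_D)=0$. For $L=\frac12|v|^2-V(t,x)$ it holds, for instance, when $D^2_xV<\pi^2/T^2$ along the orbit. It allows every Morse index from $0$ to $n$ and every order of degeneracy.

\begin{thm}\label{main}
Let $x$ be a brake orbit in the central zone. If $x$ is stable, then $0$ is a strict local maximum of $A$, and $x$ is isolated among the $T$-periodic solutions. If $0$ is not a local maximum of $A$, then some solution is asymptotic to $x$.
\end{thm}

This is a converse of the Lagrange--Dirichlet principle for periodic motions, with $-A$ in the role of the potential. It gives the nonlinear counterpart of the theorems of Offin and Ure\~na.

\begin{cor}\label{zero}
A brake orbit of Morse index zero lies in the central zone. It is unstable unless $m^0(\Lambda_P)=n$, all its multipliers equal $1$, and $0$ is a strict local maximum of $A$.
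\end{cor}

Outside the central zone a sign has to be taken into account. The space $\ker D^2A(0)$ consists of the initial values of the $T$-periodic Jacobi fields. We call the restriction to this space of the symmetric matrix
\[
M=-\partial_1\partial_2S(0,0)
\]
the \emph{shear form}. By the splitting lemma, $A$ is, in suitable analytic coordinates, the sum of a nondegenerate quadratic form and a function $A_0$ on $\ker D^2A(0)$ which vanishes to order at least three.

\begin{thm}\label{general}
Let $x$ be a brake orbit of any Morse index with $m^0(\Lambda_D)=0$. Suppose that the shear form is definite, with sign $\sigma=\pm1$. If $\sigma A_0$ takes positive values arbitrarily close to $0$, then some solution is asymptotic to $x$.
\end{thm}

Let $C_j(\mathcal F,x)$ denote the critical groups of an isolated periodic solution \cite{Ch}.

\begin{cor}\label{groups}
Let $x$ be a brake orbit which is isolated among the $T$-periodic solutions.

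{\rm(a)} If $x$ lies in the central zone and $C_j(\mathcal F,x)\neq0$ for some $j<n$, then $x$ is unstable.

{\rm(b)} If $x$ is stable, $m^0(\Lambda_D)=0$ and the shear form is definite, then exactly one critical group is nonzero, and it is $\mathbf Z$. Its degree is $m^-(\Lambda_P)+m^0(\Lambda_P)$ if $\sigma=1$, and $m^-(\Lambda_P)$ if $\sigma=-1$.
\end{cor}

Thus, in the central zone, an orbit which carries a homological minimax of dimension less than $n$ is unstable, however degenerate it is.

\begin{rem}
For $n=1$, the stability of degenerate periodic solutions was studied by Sim\'o \cite{Si}, Dancer and Ortega \cite{DO} and Ure\~na \cite{Ur1}, by planar methods. For equilibria of autonomous systems, the converse of the Lagrange--Dirichlet theorem is a problem of Lyapunov and Arnold. Kozlov and Palamodov \cite{KP} found asymptotic motions when the leading form of the potential has no minimum. Palamodov \cite{Pa} announced instability at every critical point of an analytic potential which is not a local minimum; see \cite{BP2} on the status of the proof. Recently Yuan \cite{Yu} proved the existence of asymptotic motions at such points for Newton's equation, using Hahn series and formal invariant curves. This is the work closest to Theorem \ref{general}, and we use these two tools as well. Special classes of non-strict minima were treated in \cite{BMP,BP1,BP2}.

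A time-periodic system has no energy integral. Averaging supplies one only up to an error which is flat at $x$ but need not vanish near the neighbouring periodic solutions. This is not enough when the maximum of $A$ is not strict, so we work directly with the period map.
\end{rem}

\begin{rem}
The central zone cannot be omitted from Theorem \ref{main}. For $\ddot x+\lambda^2x=0$ we have $A(q)=-\lambda\tan(\lambda T/2)q^2$ and the central zone is $\lambda T<\pi$, while for $\pi<\lambda T<2\pi$ the stable solution $x=0$ minimizes $A$. Reversibility is needed to exclude gyroscopic stabilization. The necessary condition is not sufficient, as the classical instability at the multiplier $e^{2\pi i/3}$ shows. We prove nothing about indefinite shear forms, or about non-strict extrema outside the central zone.
\end{rem}

Section 2 collects the tools on Hahn series and subanalytic sets. In Section 3 we prove an instability theorem for reversible maps. Section 4 applies it to brake orbits and gives two examples.

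\section{Hahn series and subanalytic sets}

Let $\K=\R((s^{\mathbf Q}))$ be the ordered field of series $x=\sum x_bs^b$ with well ordered support, where $s>0$ is infinitesimal. Let $v(x)$ be the least exponent of $x$, with $v(0)=\infty$. For vectors put $v(x)=v(|x|)$. In $\K$, we write $x=O(y)$ for $v(x)\ge v(y)$ and $x=o(y)$ for $v(x)>v(y)$. The field is complete, and every chain of balls $\{x:v(x-y)>b\}$ has a common point.

The derivation $\delta=s\,d/ds$ satisfies
\begin{equation}\label{delta}
\delta x=v(x)\,x+o(x)\qquad(x\neq0).
\end{equation}
It is a bijection of $\{v>0\}$ which preserves $v$. Formal power series converge at points with $v>0$ and obey the chain rule there.

\emph{Definable} means globally subanalytic. Analytic functions are always restricted to small closed balls, so that they are definable. We use the standard o-minimal properties of definable sets, such as dimension theory and definable choice \cite{DM}, and the following three facts.

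\begin{itemize}
\item[(D1)] A first order statement about definable sets holds over $\K$ if and only if it holds over $\R$ \cite{DMM}. We use the same letter for a set and its extension to $\K$.
\item[(D2)] Definable sets are given by sign conditions on terms, and definable functions are piecewise equal to terms. A term is built from constants and coordinates by sums, products, inverses, roots, and analytic functions restricted to $[-1,1]^l$ \cite{DMM}.
\item[(D3)] Let $f(p,r)$ be definable for $p$ in an open set and $0<r<1$. On some smaller open box in $p$, and for small $r$, either $f=0$ or $f=r^bG(p,r^{1/\nu})$ with $G$ analytic and nowhere zero up to $r=0$ \cite{Paw}. In particular $|\partial_pf|\le C|f|$ there.
\end{itemize}

We also need two published theorems. The first follows from \cite[Theorem 2]{LS}, applied to $\tau^k\partial_\tau+G\partial_\xi$; see also \cite{Ku}.

\begin{thm}\label{LS}
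Let $k\geq1$ and let $G$ be $C^\infty$ near $(0,\xi_0)$. If $\tau^k\xi'=G(\tau,\xi)$ has a formal solution $\hat\xi\in\R[[\tau]]^m$ with $\hat\xi(0)=\xi_0$, then it has a solution for small $\tau>0$ whose asymptotic expansion is $\hat\xi$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{FS}}]\label{FS}
Assign a nonempty compact convex subset of $\R^m$ to each point of a pseudometric space. If every subset with at most $2^m$ points admits a selection with Lipschitz constant $C$, then the whole space admits a Lipschitz selection.
\end{thm}

The next lemma is related to \cite{GS}. Its first step is a version of Kaplansky's argument on pseudo-convergent sequences.

\begin{lem}\label{puiseux}
Let $D\in\R[[s,w]]$ and $\Theta\in\R[[s,w]]^m$. Suppose that $w\in\K^m$, $v(w)>0$, $D(s,w)\ne0$ and
\begin{equation}\label{ode}
D(s,w)\,\delta w=\Theta(s,w).
\end{equation}
Then $w\in\R[[s^{1/\nu}]]^m$ for some integer $\nu$.
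\end{lem}

\begin{proof}
By induction, $\delta^jw=\Theta_j(s,w)/D(s,w)^{2j}$ for some formal series $\Theta_j$.

\emph{Step 1: the exponents do not accumulate.} Suppose that the first exponents $b_0<b_1<\cdots$ of a coordinate $y$ of $w$ tend to $b_\infty<\infty$. Put $Y=(y,\delta y,\dots,\delta^my)$, and let $Y_k$ be the part of $Y$ with exponents less than $b_k$. Then
\[
Y-Y_k=a_ks^{b_k}(1,b_k,\dots,b_k^m)+o(s^{b_k}),\qquad a_k\ne0 .
\]
We claim that every nonzero polynomial $f$ with Puiseux series coefficients satisfies $f(Y)\ne0$ and, for large $k$,
\begin{equation}\label{stab}
v(f(Y))<v(\partial^Jf(Y))+|J|\,b_k\qquad\text{for all }J\neq0.
\end{equation}
This is clear for constants, and we use induction on the degree. The number $\gamma=\min_jv(\partial_jf(Y))$ is finite. Taylor's formula and \eqref{stab} for the nonzero $\partial_jf$ give
\[
f(Y_k)=f(Y)-a_k\pi(b_k)s^{\gamma+b_k}+o(s^{\gamma+b_k})
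\]
for large $k$, where $\pi$ is a fixed nonzero real polynomial.

Suppose that $v(f(Y))>\gamma+b_k$ for all $k$. Then $v(f(Y_k))=\gamma+b_k$ for large $k$. Hence $b_k$ lies in the group generated by $\gamma$, the exponents of the coefficients of $f$, and $b_0,\dots,b_{k-1}$. So all the $b_k$ have a common denominator, which is impossible for a bounded increasing sequence. Therefore $v(f(Y))<\gamma+b_k$ for large $k$. Together with \eqref{stab} for the $\partial_jf$, this proves the claim.

Now let $f\neq0$ be a real polynomial in $(s,Y)$ of degree at most $d$. Apply \eqref{stab} with $J$ the exponent of a monomial of top degree in $Y$. We get
\begin{equation}\label{upper}
v(f(s,Y))\le d(1+b_\infty).
\end{equation}
On the other hand, $D^{2md}f(s,Y)$ is the value at $(s,w)$ of a formal series in $m+1$ variables which depends linearly on $f$. Fix an integer $c$. Vanishing of this series to order $cd$ imposes $O(d^{m+1})$ linear conditions, while $f$ has $\binom{d+m+2}{m+2}$ coefficients. So for large $d$ there is $f\ne0$ with
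\[
v(f(s,Y))\ge cd\min(1,v(w))-2md\,v(D(s,w)).
\]
For large $c$ this contradicts \eqref{upper}.

\emph{Step 2: the denominators are bounded.} Otherwise there are arbitrarily large exponents $b$ of $w$ outside the group generated by $1$ and the smaller exponents. Choose a character $\chi:\mathbf Q\to\mathbf C^*$ which is trivial on this group, with $\chi(b)\ne1$. Then $w^\chi=\sum\chi(b')w_{b'}s^{b'}$ also solves \eqref{ode}, and $h=w^\chi-w$ has valuation $b$. Let $J_j$ be the Jacobian matrix of $\Theta_j/D^{2j}$ with respect to $w$, evaluated at $(s,w)$. For large $b$,
\[
\delta^jh=J_jh+O(s^{2b-e}),\qquad 0\le j\le m,
\]
with $e$ independent of $b$. For each $i$, the $i$-th rows of $J_0,\dots,J_m$ satisfy a linear relation with coefficients $\lambda_{ij}\in\K$, $\min_jv(\lambda_{ij})=0$. Hence $\sum_j\lambda_{ij}\delta^jh_i=O(s^{2b-e})$. Choose $i$ with $v(h_i)=b$. If $b>e$, then \eqref{delta} gives $\sum_j\bar\lambda_{ij}b^j=0$, where $\bar\lambda_{ij}$ is the constant term of $\lambda_{ij}$. Only finitely many $b$ satisfy one of these equations, a contradiction.
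\end{proof}

When the equation is convergent, the formal solution can be realized subject to definable constraints.

\begin{lem}\label{realize}
In Lemma \ref{puiseux} let $D$ and $\Theta$ be convergent, and let $\mathcal A\subset\R^{1+m}$ be a definable set containing $(s,w)$. There are an open definable set $\mathcal O$ in some Euclidean space and a definable analytic map $\varphi:\mathcal O\to\mathcal A$ with the following property. For every definable $\Sigma\subset\mathcal O$ with empty interior, there is an analytic curve $p:(0,t_+]\to\mathcal O\setminus\Sigma$ such that $\varphi(p(t))=(t,\tilde w(t))$ and $D(t,\tilde w)\,t\tilde w'=\Theta(t,\tilde w)$.
\end{lem}

\begin{proof}
Call a point of $\K^{1+k}$ generic if it lies in no definable set with empty interior. Take a maximal family $u$ of coordinates of $w$ such that $(s,u)$ is generic. Then $w=\psi(s,u)$ for a definable map $\psi$. Write $s=\tau^\nu$, so that $u\in\R[[\tau]]^k$, and let $u_N$ be the Taylor polynomial of $u$ of degree $N$. A \emph{tube} is the image of $\{0<\tau<r,\ |\xi|<r\}$ under
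\[
(\tau,\xi)\mapsto(\tau^\nu,u_N(\tau)+\tau^N\xi).
\]
It contains $(s,u)$, with an infinitesimal coordinate $\xi=\hat\xi(\tau)$. We may shrink a tube by decreasing $r$ or increasing $N$, and we may replace $\tau$ by a root.

We claim that on a small tube a given definable function is either zero or a power of $\tau$ times an analytic unit in $(\tau,\xi)$. Consider first $\tau^bG(\tau,\xi)$ with $G\neq0$ convergent. By genericity $G(\tau,\hat\xi)\ne0$. If we increase $N$ by more than the order of this series, then $G$ becomes a power of $\tau$ times a unit. So the functions which satisfy the claim are closed under sums and products. They are clearly closed under inverses and roots. If $f$ is one of them, then $f\pm1$ have constant signs on a small tube, and $f$ is analytic in $(\tau,\xi)$ if it is bounded. So they are closed under restricted analytic functions, and the claim follows from (D2).

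In particular, every definable set which contains $(s,u)$ contains a tube, and the chain rule applies to $\psi(s,u)$. Put $\varphi=(s,\psi)$, and let $Y$ consist of the $u$-components of $(\Theta/D)\circ\varphi$. The conditions
\[
\varphi\in\mathcal A,\qquad D\circ\varphi\ne0,\qquad s\,\partial_s\psi+(\partial_u\psi)Y=(\Theta/D)\circ\varphi
\]
hold at $(s,u)$. So they hold on a tube $\mathcal O$ on which $\psi$ is analytic.

Given $\Sigma$, choose a smaller tube which misses it. In the coordinates $(\tau,\xi)$, the equation $\delta u=Y$ has the form considered in Theorem \ref{LS}, with formal solution $\hat\xi$. The solution given by that theorem tends to $0$, so it stays in the tube. This is the required curve.
\end{proof}

The last lemma is in the spirit of Lipschitz stratification theory \cite{Par}. We need the factor $|h|$ in \eqref{W1}, so we give a proof.

\begin{lem}\label{lift}
Let $\mathcal O\subset\R^k$ be open and definable, and let $f_1,f_2$ be definable analytic functions of $(p,h)\in\mathcal O\times\{|h|<r_0\}$, where $h\in\R^n$. There is a definable $\Sigma\subset\mathcal O$ with empty interior such that, for each $p_0\in\mathcal O\setminus\Sigma$, there are linear maps $W(p,h):\R^k\to\R^n$, defined near $(p_0,0)$, with
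\begin{gather}
|W(p,h)|\le C|h|,\qquad |W(p,h)-W(p',h')|\le C(|h-h'|+|h||p-p'|),\label{W1}\\
|\partial_pf_i+(\partial_hf_i)W|\le C|f_i|,\qquad i=1,2.\label{W2}
\end{gather}
\end{lem}

\begin{proof}
Call a family of $2^{nk}$ points $(p_j,h_j)$ \emph{$C$-liftable} if there are matrices $W_j$ which satisfy \eqref{W1} and \eqref{W2} at these points. Let $\Sigma$ be the set of $p$ such that, for every $r>0$, some family within distance $r$ of $(p,0)$ is not $(1/r)$-liftable. This set is definable.

Suppose that it has interior. Choose such families $(p_j(p,r),h_j(p,r))$ definably. Apply (D3) to the components of
\[
p_j-p,\quad p_j-p_l,\quad h_j,\quad h_j-h_l,\quad f_i(p_j,h_j).
\]
The matrices $Q_j=\partial_pp_j$ are then $\mathrm{Id}+O(r)$, and $|Q_j-Q_l|\le C|p_j-p_l|$. Put $W_j=(\partial_ph_j)Q_j^{-1}$. Then $|W_j|\le C|h_j|$, and
\[
W_j-W_l=\partial_p(h_j-h_l)\,Q_l^{-1}+(\partial_ph_j)(Q_j^{-1}-Q_l^{-1})
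\]
gives the second bound in \eqref{W1}. The expression on the left of \eqref{W2} equals $\partial_p[f_i(p_j,h_j)]Q_j^{-1}$, so \eqref{W2} holds too. The constant does not depend on $r$, which is a contradiction for small $r$.

Now let $p_0\notin\Sigma$ and take it as the origin. For some $C$, all families near $(0,0)$ are $C$-liftable. The quantity $|h-h'|+|h||p-p'|$ is comparable there to the pseudometric $|h-h'|+\big||h|p-|h'|p'\big|$. Apply Theorem \ref{FS} to the compact convex sets defined by $|W|\le C|h|$ and \eqref{W2}.
\end{proof}

\section{Instability theorem for reversible maps}

In this section $S$ is any analytic germ at $(0,0)\in\R^n\times\R^n$ such that
\[
S(q,q')=S(q',q),\qquad dS(0,0)=0,\qquad \det M\ne0 .
\]
We define $M$, $A$, $A_0$ and the shear form as in the introduction. The equation
\begin{equation}\label{del}
\partial_2S(q_{k-1},q_k)+\partial_1S(q_k,q_{k+1})=0
\end{equation}
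defines an analytic local diffeomorphism $\Phi:(q_{k-1},q_k)\mapsto(q_k,q_{k+1})$ which fixes the origin. Put $U=-A$ and
\[
P(q,d)=\partial_1S(q,q)-\partial_1S(q,q+d)=g(q)d+\Gamma(q)(d,d)+O(|d|^3).
\]
The matrix $g(q)$ is symmetric and $g(0)=M$. By the symmetry of $S$, equation \eqref{del} is equivalent to
\begin{equation}\label{newton}
P(q_k,q_{k+1}-q_k)+P(q_k,q_{k-1}-q_k)+\nabla U(q_k)=0 .
\end{equation}

\begin{thm}\label{maps}
{\rm(a)} Suppose that the shear form is definite with sign $\sigma$, and that $\sigma A_0$ takes positive values arbitrarily close to $0$. Then $\Phi$ has a nonzero backward orbit which tends to $0$.

{\rm(b)} Suppose that $M>0$, that $4M+D^2A(0)>0$, and that $0$ is a non-strict local maximum of $A$. Then $0$ is a Lyapunov unstable fixed point of $\Phi$.
\end{thm}

Both parts start from one abstract theorem, proved in \S3.1. Part (a) is proved in \S3.2 and part (b) in \S3.3.

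\subsection{An abstract existence theorem}

By \eqref{delta}, a differential operator acts on a series, to leading order, as a scalar which depends on the valuation. If this scalar increases with the valuation, we can solve equations by successive minimization.

\begin{thm}\label{abstract}
Let $\Omega\subset\K^m$ be closed and definable with parameters in $\K$. Let $x_0\in\Omega$ and $\B=\{x:v(x-x_0)>1\}$. Let $c:[1,\infty)\to[0,\infty)$ be strictly increasing, and let $F:\B\to\K^m$ satisfy
\begin{equation}\label{F}
F(x)-F(x')=c(b)(x-x')+o(x-x'),\qquad b=v(x-x'),
\end{equation}
for $x\ne x'$. Suppose that there is $p_0$ with $v(p_0-F(x_0))>1$ and
\[
\ip{p_0}{z-x_0}+\tfrac12c(1)|z-x_0|^2\ge0\qquad(z\in\Omega).
\]
Then there is $x\in\Omega\cap\B$ such that
\begin{equation}\label{prox}
\ip{F(x)}{z-x}+s^{-1}|z-x|^2\ge0\qquad(z\in\Omega).
\end{equation}
\end{thm}

\begin{proof}
A \emph{stage} is a triple $(y,p,b)$, with $y\in\Omega\cap\B$ and $b\ge1$ rational, such that $v(p-F(y))>b$ and
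\begin{equation}\label{stage}
\ip p{z-y}+\tfrac12c(b)|z-y|^2\ge0\qquad(z\in\Omega).
\end{equation}
Its ball is $\{x:v(x-y)>b\}$. By hypothesis $(x_0,p_0,1)$ is a stage. Take a maximal chain of balls of stages, a point $x$ common to all of them, and the supremum $b^*$ of their numbers $b$.

The pairs $(y,p)$ with $y\in\Omega$ and $\ip p{z-y}+s^{-1}|z-y|^2\ge0$ on $\Omega$ form a closed set $\mathcal N$. It contains $(y,p)$ for every stage. If $b^*=\infty$, then $(x,F(x))$ is a limit of such pairs and we are done. So let $b^*<\infty$.

For real $\lambda>0$, choose a minimizer $z_\lambda$ on $\Omega$ of
\[
z\mapsto\ip{F(x)}{z-x}+\tfrac12\lambda|z-x|^2 .
\]
It is a point of $\Omega$ nearest to $x-F(x)/\lambda$, and it exists by (D1). Put $p_\lambda=F(x)+\lambda(z_\lambda-x)$. Minimality says that
\begin{equation}\label{min}
\ip{p_\lambda}{z-z_\lambda}+\tfrac12\lambda|z-z_\lambda|^2\ge0\qquad(z\in\Omega).
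\end{equation}
Comparing the minimizers for two values of $\lambda$ shows that $|z_\lambda-x|$ is nonincreasing in $\lambda$. Hence $\psi(b)=v(z_{c(b)}-x)$ is a nondecreasing function of the real number $b>1$.

Let $(y,p,b)$ be a stage of the chain and let $\lambda>c(b)$. Compare $z_\lambda$ with $y$ and subtract \eqref{stage}. This gives
\[
\tfrac12(\lambda-c(b))|z_\lambda-y|^2\le|F(x)-p+\lambda(y-x)|\,|z_\lambda-y| .
\]
Therefore
\begin{equation}\label{near}
v(z_\lambda-x)\ge\min\{v(x-y),\,v(F(x)-p)\}>b .
\end{equation}
It follows that there is a real number $b_0$, larger than every $b$ of the chain, with $\psi(b_0)\ge b_0$. If $b^*$ is not attained, take $b_0=b^*$. If it is attained, take $b_0>b^*$ not exceeding the middle term of \eqref{near}.

Suppose that the set $\{b\ge b_0:\psi(b)\ge b\}$ has a finite supremum $b_1$. Monotonicity gives $\psi(b_1)\geq b_1$. If $\psi(b_1)>b_1$, numbers slightly larger than $b_1$ would also belong to the set. So $\psi(b_1)=b_1$, and $b_1$ is rational. With $\lambda=c(b_1)$, \eqref{F} and \eqref{min} show that $(z_\lambda,p_\lambda,b_1)$ is a stage. Its ball is strictly contained in every ball of the chain, contrary to maximality.

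So the set is unbounded. Along it, the pairs $(z_{c(b)},p_{c(b)})\in\mathcal N$ converge to $(x,F(x))$. Hence $(x,F(x))\in\mathcal N$.
\end{proof}

\subsection{Asymptotic orbits}

\begin{proof}[Proof of Theorem \ref{maps}(a)]
The spectrum of $D\Phi(0)$ is invariant under $\lambda\mapsto1/\lambda$. If it is not contained in the unit circle, the unstable manifold contains the required orbit. So we assume that it is.

Replacing $S$ by $-S$ if necessary, we take $\sigma=1$. Split $\R^n$ into $\ker D^2A(0)$ and its $M$-orthogonal complement, and apply the splitting lemma. We obtain analytic coordinates $q=(x,y)\in\R^m\times\R^{n-m}$ in which
\[
M=\mathrm{Id}\oplus M',\qquad U=U_0(x)+\tfrac12\ip{Qy}y,\qquad \det Q\ne0 .
\]
Here $U_0=-A_0=O(|x|^3)$ takes negative values arbitrarily near $0$. By subanalyticity, $\min_{|x|\le r}U_0\sim-\kappa r^\alpha$ as $r\to0$, with $\kappa>0$ and a rational $\alpha\ge3$. For a small real $r_0$, let
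\[
\Omega=\{x\in\K^m:\ |x|\le r_0,\ U_0(x)\le-s^\alpha\}.
\]
Let $x_0$ be a point of $\Omega$ nearest to $0$. Then $x_0=se+o(s)$ with $0\ne e\in\R^m$. Let $\B$ be as in Theorem \ref{abstract}.

\emph{Step 1: the operator.} Let $x\in\B$, $y=s^2\bar y$ and $\omega=s^{\alpha/2-1}\rho$, where $\bar y,\rho=O(1)$. Since $v(\omega)>0$, the series $\T=\exp(\omega\delta)$ defines a continuous automorphism of $\K$. It plays the role of the shift $k\mapsto k+1$. Put
\[
\E=(\E_x,\E_y)=P(q,\T q-q)+P(q,\T^{-1}q-q).
\]
We write $[\gamma]$ for any expression which is $O(s^\gamma)$ and changes by $O(s^{\gamma+b})$ when $x/s$, $\bar y$ and $\rho$ change by $O(s^b)$, $b\ge0$. These orders add under products. They are preserved by $\delta$, and by $\delta^{-1}$ when they are positive. We have $\T^{\pm1}q-q=[\alpha/2]$, and the sum of these two differences is $(\omega\delta)^2q+[2\alpha-3]$. As $2\alpha-3\ge\alpha$, it follows that
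\[
\E_x=(\omega\delta)^2x+[\alpha],\qquad \E_y=[\alpha].
\]

For a given $x$, we determine $y$ and $\omega$ by the equations
\begin{equation}\label{slave}
\E_y+Qy=0,\qquad \ip{\E_x}{\delta x}=\alpha s^\alpha .
\end{equation}
Since $\ip{(\omega\delta)^2x}{\delta x}=\frac12\delta|\omega\delta x|^2$, we can apply $\delta^{-1}$ to the second equation and write the system as
\[
\bar y=[\alpha-2],\qquad \rho=|\delta x/s|^{-1}(2+[1])^{1/2}.
\]
The right side is a contraction in $(\bar y,\rho)$ with ratio $O(s)$. So there is a unique solution, and it is of type $[0]$ as a function of $x$.

Put $\theta=\ip{\delta x}{\delta^2x}/|\delta x|^2$. This is of type $[0]$ and equals $1+o(1)$. From $\omega=\sqrt2\,s^{\alpha/2}|\delta x|^{-1}(1+[1])$ we get $\delta\omega/\omega=\alpha/2-\theta+[1]$. Therefore
\[
G(x):=\omega^{-2}\E_x=\delta^2x+(\alpha/2-\theta)\,\delta x+[2].
\]
In particular $G(x)=\frac\alpha2se+o(s)$. For $h=x-x'$ of valuation $b$, \eqref{delta} gives
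\[
G(x)-G(x')=c(b)h-(\theta(x)-\theta(x'))\,se+o(h),\qquad c(b)=b(b+\alpha/2-1),
\]
where $\theta(x)-\theta(x')=O(h/s)$. The middle term is cancelled if we pass to
\[
F(x)=\Big(1+\frac2\alpha(\theta(x)-1)\Big)G(x).
\]
So $F$ satisfies \eqref{F}, and $F(x_0)=c(1)x_0+o(s)$.

\emph{Step 2: a formal orbit.} Since $x_0$ is a nearest point, $p_0=c(1)x_0$ satisfies the hypothesis of Theorem \ref{abstract}. Let $x$ be the resulting point. As $F(x)\ne0$, \eqref{prox} shows that $x$ is not an interior point of $\Omega$. So $U_0(x)=-s^\alpha$, and
\[
\ip{\nabla U_0(x)}{\delta x}=-\alpha s^\alpha\ne0 .
\]
By \eqref{prox} and the Lagrange multiplier rule, $\E_x$ is a multiple of $\nabla U_0(x)$. By \eqref{slave}, the multiple is $-1$. Hence $\E+\nabla U(q)=0$. In other words, $z=(q,\T q)$ satisfies
\begin{equation}\label{formal}
\Phi(z)=\T z .
\end{equation}

By the normal form theorem \cite{Ta}, there are real formal coordinates in which $\Phi=R\circ\exp X$. Here $R$ is linear and semisimple, and $X$ is a formal vector field which commutes with $R$ and has nilpotent linear part. Let $f$ be a complex linear form with $f\circ R=\lambda f$, $\lambda\neq1$. The order of the series $(\Phi^*-\lambda)^jf=\lambda^j(e^X-1)^jf$ tends to infinity with $j$. By \eqref{formal}, its value at $z$ is $(\T-\lambda)^jf(z)$. But $\T-\lambda$ preserves valuations, so $f(z)=0$. Thus $Rz=z$.

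Now $(e^Xf)(z)=\T(f(z))$ for every formal series $f$. Taking logarithms of both operators gives
\begin{equation}\label{X}
X(z)=\omega\,\delta z .
\end{equation}
Let $f_0$ be $U_0(x)$ written as a formal function of $z$. Then $(Xf_0)(z)=\alpha\omega f_0(z)\ne0$, and
\[
(Xf_0)(z)\,\delta z=\alpha f_0(z)X(z).
\]
By Lemma \ref{puiseux}, $z$ is a power series in $\tau=s^{1/\nu}$ for some $\nu$. So is $\omega$.

\emph{Step 3: a true orbit.} The closure of $\{R^k\}$ is a compact group. By Borel's theorem and averaging over this group, there are smooth coordinates and a smooth $R$-equivariant field $\tilde X$, with Taylor series $X$ and flow $\phi^t$, such that
\[
\Phi=R\circ\phi^1\circ\Psi,\qquad \Psi-\mathrm{id}\text{ flat at }0.
\]
The substitution $z_k=R^k\zeta_k$ turns $z_{k+1}=\Phi(z_k)$ into $\zeta_{k+1}=\phi^1(R^{-k}\Psi R^k\zeta_k)$. Take a smooth function $\chi$ which equals $0$ near $0$ and $1$ near $1$. The isotopies
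\[
\phi^{t-k}\circ\big(\mathrm{id}+\chi(t-k)R^{-k}(\Psi-\mathrm{id})R^k\big),\qquad k\le t\le k+1,
\]
are generated by a smooth field $\tilde X(\zeta)+Y(t,\zeta)$. Every derivative of $Y$ is $O(|\zeta|^N)$ for every $N$, uniformly in $t$.

Let $\tilde\omega(\tau)$ be a smooth function with Taylor series $\omega$. It is positive for small $\tau>0$. Define $t(\tau)$ by $dt/d\tau=\nu/(\tau\tilde\omega)$, so that $t\to-\infty$ as $\tau\to0^+$. With $\zeta=\tau\xi$, the equation of the field becomes
\[
\tau\xi'+\xi=\frac{\nu}{\tau\tilde\omega(\tau)}\big(\tilde X(\tau\xi)+Y(t(\tau),\tau\xi)\big).
\]
The derivatives of $t(\tau)$ grow at most like powers of $1/\tau$. So the $Y$-term, extended by zero to $\tau\le0$, is smooth and flat on $\tau=0$. After multiplication by a power of $\tau$, the equation has the form considered in Theorem \ref{LS}. By \eqref{X}, $z/\tau$ is a formal solution. We obtain a nonzero solution $\zeta(t)$ which tends to $0$ as $t\to-\infty$, and $z_k=R^k\zeta(k)$ is the required orbit.
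\end{proof}

\subsection{Drift along a set of maxima}

We now assume the hypotheses of Theorem \ref{maps}(b), and choose linear coordinates with $M=\mathrm{Id}$. Then $U\ge0$ near $0$, and $D^2U<\mu'$ there for some $\mu'\in(0,4)$. Evaluating $U$ at $q-\nabla U(q)/\mu'$ gives $|\nabla U|^2\le2\mu'U$. So on a small closed ball $g>0$ and
\begin{equation}\label{grad}
\ip{g^{-1}\nabla U}{\nabla U}\le2\mu U\qquad\text{for some }\mu<4 .
\end{equation}
Let $Z$ be the zero set of $U$ in this ball. The origin is not isolated in $Z$.

A slow orbit cannot follow an arbitrary curve in $Z$. It can leave the curve along another sheet of $Z$, or pass its energy to transverse oscillations. The next lemma provides a curve for which neither happens. For a curve $\gamma$, put
\[
a=g(\gamma)\gamma''+2\Gamma(\gamma)(\gamma',\gamma').
\]

\begin{lem}\label{curve}
There is an analytic curve $\gamma:(0,t_+]\to Z\setminus\{0\}$, with $\gamma(t)\to0$ as $t\to0$, such that
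\begin{equation}\label{wall}
\ip{a(t)}{z-\gamma(t)}\ge-t^{-3}|z-\gamma(t)|^2\qquad(z\in Z).
\end{equation}
Moreover, for each $t_-\in(0,t_+)$ there is a vector field $W(t,h)$, defined for $t\in[t_-,t_+]$ and small $h$, which satisfies
\begin{gather}
|W(t,h)|\le C|h|,\qquad|W(t,h)-W(t',h')|\le C(|h-h'|+|h||t-t'|),\label{V1}\\
|(\partial_t+W\cdot\partial_h)f|\le C|f|\quad\text{for }f=U(\gamma(t)+h)\text{ and }f=\ip{a(t)}h .\label{V2}
\end{gather}
\end{lem}

\begin{proof}
By (D1), there is $x_0\in Z$ over $\K$ with $|x_0|=s$. Write $x_0=se+o(s)$. We apply Theorem \ref{abstract} with $\Omega=Z$, $p_0=0$, $c(b)=b(b-1)$ and
\[
F(x)=g(x)(\delta^2x-\delta x)+2\Gamma(x)(\delta x,\delta x)=\delta^2x-\delta x+[2].
\]
This is $s^2$ times the expression $a$, with $'=d/ds$. We obtain $\hat\gamma=se+o(s)$ in $Z$ which satisfies \eqref{wall} over $\K$, with $t=s$. Denote its expression $a$ by $\hat a$.

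Let $\mathfrak p$ be the prime ideal of convergent series which vanish at $\hat\gamma$. It contains $U$. By the Jacobian criterion \cite[\S30]{Ma}, there are $f_1,\dots,f_l\in\mathfrak p$ which generate $\mathfrak p$ after localization at $\mathfrak p$ and have independent gradients at $\hat\gamma$. So near $\hat\gamma$ the manifold $\{f_1=\dots=f_l=0\}$ lies in $Z$. Then \eqref{wall} implies $\hat a=\sum\lambda_i\nabla f_i(\hat\gamma)$ for some $\lambda_i\in\K$. Substitute
\[
\hat\gamma''=g^{-1}\big(\hat a-2\Gamma(\hat\gamma',\hat\gamma')\big)
\]
into $(f_i(\hat\gamma))''=0$. This gives a linear system for the $\lambda_i$, with the invertible matrix $\ip{g^{-1}\nabla f_i}{\nabla f_j}$. Hence
\[
D(\hat\gamma)\hat\gamma''=\Xi(\hat\gamma,\hat\gamma'),\qquad D(\hat\gamma)\ne0,
\]
with $D$ and $\Xi$ analytic. This is a convergent equation \eqref{ode} for $w=(\hat\gamma,\hat\gamma'-e)$.

Let $\mathcal A$ be the set of $(t,\gamma,\gamma'-e)$ such that $\gamma\in Z$, $0<|\gamma|\le2t$, $D(\gamma)\ne0$, and \eqref{wall} holds, where $a$ is computed with $\gamma''=\Xi/D$. It is definable and contains $(s,w)$. Take $\mathcal O$ and $\varphi$ from Lemma \ref{realize}. Through $\varphi$, both $\gamma$ and $a$ are definable analytic functions of $p\in\mathcal O$. Let $\Sigma$ be given by Lemma \ref{lift} for the functions $U(\gamma(p)+h)$ and $\ip{a(p)}h$. Lemma \ref{realize} now gives a curve $p(t)\notin\Sigma$, and we take $\gamma(t)=\gamma(p(t))$.

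Locally in $t$, the field $W(p(t),h)p'(t)$ satisfies \eqref{V1} and \eqref{V2}. A partition of unity in $t$ preserves both properties.
\end{proof}

The rest of the proof is an energy estimate of the kind used for strong constraining forces \cite{RU}. Fields along which the potential changes at most proportionally were used for equilibria in \cite{BMP,BP1}. In place of the energy, we use a modulated form of the quadratic invariant of the St\"ormer--Verlet scheme.

\begin{proof}[Proof of Theorem \ref{maps}(b)]
Fix $t_-\in(0,t_+)$. For small $\eps>0$ put $t_k=t_-+k\eps$, $\gamma_k=\gamma(t_k)$ and $a_k=a(t_k)$. Let $q_k=\gamma_k+h_k$ be the solution of \eqref{newton} with $h_0=h_1=0$. We will prove that
\begin{equation}\label{track}
\max_{t_{k+2}\le t_+}|h_k|\to0\qquad\text{as }\eps\to0 .
\end{equation}
This implies instability: the initial point $(\gamma_0,\gamma_1)$ is arbitrarily close to the origin when $t_-$ and $\eps$ are small, while $\gamma(t_+)\neq0$ is fixed. Below, $O$ and $o$ refer to $\eps\to0$ and are uniform in $k$.

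Let $\psi_k(h)=h+w_k(h)$ be the flow map of $\dot h=W(t,h)$ from $t_k$ to $t_{k+1}$, and put $U_k(h)=U(\gamma_k+h)$. By \eqref{V1}, \eqref{V2} and Gronwall's inequality,
\begin{gather}
w_k(0)=0,\qquad\operatorname{Lip}w_k=O(\eps),\qquad w_k(h)-w_{k-1}(h)=O(\eps^2|h|),\label{w}\\
U_{k+1}(\psi_kh)=(1+O(\eps))U_k(h),\qquad\ip{a_{k+1}}{\psi_kh}=(1+O(\eps))\ip{a_k}h.\label{transport}
\end{gather}
Define
\[
u_k=h_{k+1}-\psi_k(h_k),\qquad N_k=|u_{k-1}|^2+|u_k|^2+\eps^2|h_k|^2+U(q_k).
\]
We have $N_1=O(\eps^4)$. Fix a small $r>0$ such that $W$ is defined for $|h|\le4r$, and suppose that $N_j\le r^2\eps^2$ for $1\leq j\le k$. Then $q_{k+1}-q_k=O(\eps)$, and $\nabla U(q_{k+1})=O(\eps)$ by \eqref{grad}. So \eqref{newton} gives $q_{k+2}-q_{k+1}=O(\eps)$. Hence $|h_{k+1}|,|h_{k+2}|\le2r$ and $N_{k+1}=O(\eps^2)$. Estimates \eqref{eq} and \eqref{coercive} below use only such bounds, so they hold at step $k+1$ as well.

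\emph{Step 1: the equation for $u_k$.} Put $d_\pm=q_{k\pm1}-q_k$. By \eqref{w},
\begin{align*}
d_\pm&=\pm\eps\gamma'(t_k)+O(N_k^{1/2}+\eps^2),\\
d_++d_-&=u_k-u_{k-1}+\eps^2\gamma''(t_k)+O(\eps N_k^{1/2}+\eps^3).
\end{align*}
Insert this into \eqref{newton}. With $g_k=g(q_k)$ and $f_k=\nabla U(q_k)+\eps^2a_k$, we obtain
\begin{equation}\label{eq}
g_k(u_k-u_{k-1})+f_k=O(\eps N_k^{1/2}+\eps^3).
\end{equation}
Together with \eqref{grad} and \eqref{transport}, this gives $N_{k+1}=O(N_k+\eps^4)$.

\emph{Step 2: a coercive quantity.} With $K=t_-^{-3}$, define
\[
H_k=\tfrac12\ip{g_ku_{k-1}}{u_k}+U(q_k)+\eps^2\ip{a_k}{h_k}+(2K+1)\eps^2|h_k|^2 .
\]
In the norm defined by $g_k$, the first term equals $\frac18\|u_k+u_{k-1}\|^2-\frac18\|u_k-u_{k-1}\|^2$. By \eqref{eq} and \eqref{grad},
\[
\|u_k-u_{k-1}\|^2\le2\mu U(q_k)+O(\eps^3).
\]
Since $\mu<4$, the sum of the first two terms of $H_k$ is at least
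\[
c\big(|u_k|^2+|u_{k-1}|^2+U(q_k)\big)-O(\eps^3)
\]
for some $c>0$. Next, $U(q_k)=O(\eps^2)$, so $q_k$ is at distance $o(1)$ from $Z$. By \eqref{wall}, $\ip{a_k}{h_k}\ge-K|h_k|^2-o(1)$. Hence, after decreasing $c$,
\begin{equation}\label{coercive}
H_k\ge c\big(N_k+\eps^2|\ip{a_k}{h_k}|\big)-o(\eps^2).
\end{equation}

\emph{Step 3: the increment of $H_k$.} Write $u=u_k$. Use \eqref{eq} at steps $k$ and $k+1$, and $g_{k+1}-g_k=O(\eps)$. This gives
\begin{equation}\label{kin}
\tfrac12\ip{g_{k+1}u}{u_{k+1}}-\tfrac12\ip{g_ku_{k-1}}u=-\tfrac12\ip{f_k+f_{k+1}}u+O(\eps N_k+\eps^4).
\end{equation}
Since $u$ and $q_{k+1}-q_k$ are $O(\eps)$, Taylor's formula gives
\begin{align*}
U_k(h_k+u)-U_k(h_k)&=\ip{\nabla U(q_k)}u+\tfrac12D^2U(q_k)(u,u)+O(\eps|u|^2),\\
U_{k+1}(h_{k+1})-U_{k+1}(h_{k+1}-u)&=\ip{\nabla U(q_{k+1})}u-\tfrac12D^2U(q_k)(u,u)+O(\eps|u|^2).
\end{align*}
Both left sides equal $U(q_{k+1})-U(q_k)+O(\eps N_k)$. For the second, this follows from \eqref{transport}, because $h_{k+1}-u=\psi_k(h_k)$. For the first, it follows from \eqref{transport} and \eqref{grad}, because $\psi_k(h_k+u)=h_{k+1}+O(\eps|u|)$. Averaging the two formulas, we get
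\begin{equation}\label{pot}
U(q_{k+1})-U(q_k)=\tfrac12\ip{\nabla U(q_k)+\nabla U(q_{k+1})}u+O(\eps N_k).
\end{equation}
Again by \eqref{transport},
\begin{equation}\label{lin}
\eps^2\big(\ip{a_{k+1}}{h_{k+1}}-\ip{a_k}{h_k}\big)=\tfrac12\eps^2\ip{a_k+a_{k+1}}u+O\big(\eps^3|\ip{a_k}{h_k}|+\eps^4\big).
\end{equation}
Finally, $\eps^2(|h_{k+1}|^2-|h_k|^2)=O(\eps N_k)$.

The main terms of \eqref{kin}, \eqref{pot} and \eqref{lin} cancel. So \eqref{coercive} gives
\[
H_{k+1}\le(1+C\eps)H_k+o(\eps^3).
\]
We have $H_1=0$, and there are $O(1/\eps)$ steps. Thus $H_{k+1}\le o(\eps^2)$, and $N_{k+1}=o(\eps^2)$ by \eqref{coercive}. For small $\eps$ this closes the induction on $k$ and proves \eqref{track}.
\end{proof}

\section{The stability of brake orbits}

Let $x$ be a brake orbit with $m^0(\Lambda_D)=0$. Its generating function $S$ is analytic. The substitution $t\mapsto T-t$ shows that $S$ is symmetric. Equation \eqref{del} says that the momentum of a broken extremal is continuous. Since $x$ is a solution, \eqref{del} and symmetry give $dS(0,0)=0$.

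The matrix $M$ is the inverse of the map which sends the initial momentum of a Jacobi field with $\xi(0)=0$ to $\xi(T)$. Hence $\det M\ne0$, and $\Phi$ is analytically conjugate to the period map. The critical points of $A$ correspond to the $T$-periodic solutions near $x$.

If $\xi$ is the Jacobi field with boundary values $(q,q')$, then $I(\xi,\xi)$ is the value of the Hessian of $S$ on $(q,q')$. In particular,
\begin{equation}\label{hess}
I(\xi,\xi)=\begin{cases}\ip{D^2A(0)q}q&\text{if }q'=q,\\[2pt] \ip{(4M+D^2A(0))q}q&\text{if }q'=-q.\end{cases}
\end{equation}

\begin{lem}\label{central}
{\rm(i)} If $m^-(\Lambda_P)=0$, then $x$ lies in the central zone.

{\rm(ii)} If $x$ lies in the central zone, then $M>0$ and $4M+D^2A(0)>0$.
\end{lem}

\begin{proof}
(i) We use the splitting into half periods, as in \cite{HWY}. Let $I_{1/2}$ be the index form on $[0,T/2]$ with free ends. Even periodic extension shows that $I_{1/2}\ge0$. Extend an antiperiodic $\xi$ to $\R$, and let $\xi_+$ and $\xi_-$ be its even and odd parts. By reversibility,
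\[
I(\xi,\xi)=2I_{1/2}(\xi_+,\xi_+)+2I_{1/2}(\xi_-,\xi_-),\qquad\xi_+(T/2)=\xi_-(0)=0 .
\]
If this vanishes, then both $\xi_\pm$ lie in the kernel of $I_{1/2}$. They are then Jacobi fields with zero momentum at both ends, and each vanishes at one end. So $\xi=0$.

(ii) The second inequality follows from \eqref{hess}. For the first, join $I$ to $\int_0^T|\dot\xi|^2dt$ by a segment. Every form on this segment is reversible, satisfies the Legendre condition, and is positive under $\Lambda_D$. So the corresponding matrices $M$ are symmetric and invertible. At the end of the segment $M=T^{-1}\mathrm{Id}$, and therefore $M>0$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Theorem \ref{maps}(a). A nonzero backward orbit of the period map which tends to the fixed point is a solution asymptotic to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{central}, $M>0$ and $4M+D^2A(0)>0$. The linearization of \eqref{newton} is
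\begin{equation}\label{linear}
M(q_{k+1}-2q_k+q_{k-1})=D^2A(0)q_k .
\end{equation}
Suppose that $0$ is not a local maximum of $A$. If $D^2A(0)$ has a positive direction, then \eqref{linear} has a multiplier larger than $1$, and the unstable manifold contains an asymptotic solution. Otherwise $A_0$ takes positive values arbitrarily near $0$. The shear form is positive, so Theorem \ref{general} applies.

If $0$ is a non-strict local maximum, then $x$ is unstable by Theorem \ref{maps}(b). Hence stability forces a strict local maximum. An analytic function is constant on its critical set near a point, so this maximum is an isolated critical point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}]
The first assertion is Lemma \ref{central}(i). By \eqref{hess}, $D^2A(0)\ge0$. If $x$ is stable, then $0$ is a strict local maximum of $A$, so $D^2A(0)=0$. Thus $m^0(\Lambda_P)=n$, and all multipliers equal $1$ by \eqref{linear}.
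\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
On a finite dimensional space of broken extremals, $\mathcal F$ is equivalent near $x$ to the sum of $A_0$ and a nondegenerate quadratic form of index $m^-(\Lambda_P)$. The shifting theorem \cite{Ch} gives
\[
C_j(\mathcal F,x)\cong C_{j-m^-(\Lambda_P)}(A_0,0).
\]
If $x$ is stable, then $\sigma A_0$ has a local maximum at $0$ by Theorem \ref{general}. It is strict because $x$ is isolated. A strict maximum has the single critical group $\mathbf Z$ in the top degree, and a strict minimum has it in degree $0$. This proves (b).

In the central zone $\sigma=1$, and $I$ is positive under $\Lambda_D$. So $m^-(\Lambda_P)$ and $m^0(\Lambda_P)$ are the index and nullity of $D^2A(0)$. For a stable orbit their sum is $n$ by Theorem \ref{main}. This proves (a).
\end{proof}

\begin{exam}[Oscillating fields]
Let $V$ be analytic, with $\nabla V(0)=0$ and $\|D^2V(0)\|<\pi^2/T^2$. The solution $x=0$ of
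\[
\ddot x=-\cos(2\pi t/T)\,\nabla V(x)
\]
is a brake orbit in the central zone. Every zero of $\nabla V$ is a constant solution. By Theorem \ref{main}, $x=0$ is unstable whenever it is a non-isolated zero of $\nabla V$, however singular the zero set may be.
\end{exam}

\begin{exam}[Bouncing ball orbits]
Let a chord of length $\ell$ be perpendicular to two analytic hypersurfaces $\Sigma_1,\Sigma_2\subset\R^{n+1}$. Let $\kappa_1,\kappa_2$ be their second fundamental forms at its ends, with focusing walls counted as positive, and suppose that $\ell\kappa_1<1$ and $\ell\kappa_2<1$. The billiard return map to $\Sigma_1$ has the symmetric generating function
\[
S(q,q')=\min_{y}\,(|q-y|+|y-q'|),
\]
where $q,q'\in\Sigma_1$, and $y\in\Sigma_2$ varies near the end of the chord. Expansion to second order gives
\[
M=\frac1{2\ell}(1-\ell\kappa_2)^{-1}>0,\qquad4M+D^2A(0)=\frac2\ell(1-\ell\kappa_1)>0 .
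\]
The proof of Theorem \ref{main} uses only these two inequalities. So the orbit along the chord can be stable only if the distance from $q\in\Sigma_1$ to the nearby part of $\Sigma_2$ has a strict local maximum at the end of the chord.
\end{exam}

\end{document}
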